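# A genus bound for the simplicial dollar game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Perkinson proved that a chain of sufficiently large degree on a simplicial complex is winnable in the dollar game, but gave no formula for how large. We attach a genus $g(h)$ to each coordinate $h$ of the degree and prove that degree at least $g$ suffices, for every complex and in every dimension. In this range greedy borrowing wins in any order. The bound specializes to that of Baker and Norine for graphs. It is attained in every dimension and genus, and it is asymptotically sharp on the simplex. We also classify the strictly positive minimal winning degrees for $(d-2)$-chains on the $d$-simplex. Finally, if the bound is lowered by one, deciding winnability becomes NP-complete, already on triangulated orientable surfaces.

## 1. Introduction

### 1.1. The game

Let $\Delta$ be a simplicial complex on $[n]$, with each face oriented by the increasing order of its vertices. Fix $i\ge 0$ such that the set $\Delta_i$ of $i$-faces is nonempty. Write $\partial=\partial_{i+1}$ for the boundary map and $L=\partial\partial^t$ for the Laplacian. Inequalities between vectors are coordinatewise, and $\mathbf 1$ denotes an all-ones vector.

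A *chain* is an element $\sigma\in\mathbb Z^{\Delta_i}$. It is *effective* if $\sigma\ge0$, and *winnable* if $\sigma+Lz\ge0$ for some $z\in\mathbb Z^{\Delta_i}$. *Borrowing* at a face $f$ replaces $\sigma$ by $\sigma+Lf$. A *greedy play* repeatedly borrows at any face whose current coefficient is negative, and stops when the chain is effective.

We have $\ker L=\ker\partial^t$. Consider the cone of nonnegative cocycles
$$C=\{h\in\mathbb R^{\Delta_i}: h\ge0,\ \partial^th=0\}.$$
Its Hilbert basis $\mathcal H$ consists of the nonzero integer points of $C$ that are not sums of two such points. Let $\mathcal R\subseteq\mathcal H$ be the set of primitive integer generators of the extreme rays of $C$. Following Kim and Perkinson [KP], define
$$\deg\sigma=(\langle\sigma,h\rangle)_{h\in\mathcal H}.$$
Adding a boundary to $\sigma$ does not change its degree.

Call $\delta\in\mathbb Z^{\mathcal H}$ *winning* if every chain of degree at least $\delta$ is winnable. A *winning degree* is a winning vector that is the degree of some chain.

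### 1.2. Previous results

For a connected graph and $i=0$, Baker and Norine [BN, Theorem 1.9] proved that every divisor of degree at least the genus $g=|E|-|V|+1$ is winnable, and that some divisor of degree $g-1$ is not. Lorenzini [Lo] extended the upper bound to arithmetical graphs using algebraic geometry, and Asadi and Backman [AB] gave a combinatorial proof. These results concern matrices with nonpositive off-diagonal entries and a one-dimensional kernel. Both properties generally fail for $i\ge1$.

For general complexes, the best previous result that I know is the main theorem of [KP].

> **Theorem** ([KP, Theorem 18]). For every $\Delta$ and $i$, a winning degree exists.

The proof is a finiteness argument, and its authors remark that they know no analogue of the formula $|E|-|V|+1$. They characterize when all chains of degree zero are winnable. They also compute the minimal winning degrees of the hollow tetrahedron, namely $(1,1,1)$, $(0,3,3)$ and $(3,0,3)$.

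Section 7 of [KP] asks for:

1. a description of the minimal winning degrees;
2. their determination for $(d-2)$-chains on the $d$-simplex;
3. a greedy algorithm;
4. an efficiently computable representative of each class that detects winnability;
5. an efficient test for winnability;
6. a rank function with a combinatorial lower bound.

Winnability on graphs is decidable in polynomial time [BS]. The related halting problem on directed multigraphs is NP-complete [FL].

### 1.3. New results

Let $u(f)=L_{ff}$ be the number of $(i+1)$-faces containing $f$. Define the *canonical chain* $K$ and the *genus* of $h\in\mathcal H$ by
$$K=\sum_{f\in\Delta_i}(u(f)-2)f,\qquad g(h)=1+\tfrac12\langle K,h\rangle .$$
Put $g=(g(h))_{h\in\mathcal H}$. For a connected graph and $i=0$, this is the usual genus.

**Theorem A (genus bound).** *For every $\Delta$ and $i$, the numbers $g(h)$ are nonnegative integers. If*
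$$\langle\sigma,h\rangle\ge g(h)\quad\text{for all }h\in\mathcal R,$$
*then every greedy play from $\sigma$ terminates. In particular, every chain with $\deg\sigma\ge g$ is winnable. The hypothesis can be tested in polynomial time, without computing $\mathcal R$ or $\mathcal H$.*

**Theorem B (sharpness).**

1. *Suppose that $\mathcal R$ consists of $0$–$1$ vectors. Then all greedy plays from all chains of degree at least $\delta$ terminate if and only if $\delta_h\ge g(h)$ for every $h\in\mathcal R$. The supposition holds if $i=0$, if $i=1$ and $H^1(\Delta;\mathbb Q)=0$, or if $\Delta$ is a closed orientable pseudomanifold of dimension $i+1$.*

2. *For all $i,k\ge1$, there is a complex with an element $h\in\mathcal R$ such that $g(h)=k$ and every winning $\delta$ has $\delta_h\ge k$.*

3. *Let $\Delta$ be the full simplex on $[n]$, with $1\le i\le n-2$. Split $[n]$ into consecutive nonempty intervals of sizes $a_0,\dots,a_i$. Let $h$ be the indicator vector of the $i$-faces meeting every interval, and put $N=\prod_j a_j$ and $s=\sum_j1/a_j$. Then $h\in\mathcal R$ and $g(h)=1+N(n-i-3)/2$. Every winning $\delta$ satisfies*
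$$\delta_h>g(h)-nN\sqrt{(s\ln n)/2}.$$
*Thus $\delta_h\ge(1-o(1))g(h)$ when $i$ is fixed and $\min_ja_j/\ln n\to\infty$.*

Let $T_m$ be the tournament on $[m]$ in which, for $a<b$, the arc is $a\to b$ if $b-a$ is odd and $b\to a$ otherwise.

**Theorem C (the simplex).** *Let $d\ge2$. For $(d-2)$-chains on the $d$-simplex, the minimal winning degrees with all coordinates positive are in explicit bijection with the directed Hamiltonian cycles of $T_{d+1}$.*

**Theorem D (hardness one step below the bound).** *The problems "is $\sigma$ winnable?" and "is $\deg\sigma$ winning?" are both NP-complete in each of the following settings:*

*(a) $i$-chains on triangulated closed connected orientable $(i+1)$-manifolds, for any fixed $i\ge1$;*

*(b) $(d-2)$-chains on the $d$-simplex, where $d$ varies and the input is the list of coefficients of $\sigma$.*

*This holds even when the coefficients are written in unary and $\deg\sigma\ge g-\mathbf 1$.*

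Unless P = NP, Theorem D answers Questions 4 and 5 negatively. It also rules out any answer to Question 1 or 2 that gives an efficient test for winning degrees. Theorem C answers Question 2 for positive degrees. Theorems A and B(1) partly answer Question 3, and Corollary 5 gives a rank bound of the kind sought in Question 6.

The vector $g$ need not lie below every winning degree, as the hollow tetrahedron shows. We do not classify the minimal winning degrees of the simplex that have a zero coordinate.

## 2. The genus bound

We first record a supply of nonnegative cocycles. Given a partition $A$ of $[n]$ into nonempty intervals $A_0<\dots<A_i$, call an $i$-face *transversal* if it meets every interval. Let $h_A$ be the indicator vector of the transversal faces of $\Delta$.

**Lemma 1.** *The vector $h_A$ lies in $C$. Consequently, every $i$-face lies in the support of an element of $\mathcal R$.*

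*Proof.* Suppose an $(i+1)$-face $F$ contains a transversal face. Then exactly one interval contains two vertices of $F$, and these are consecutive in $F$. So $F$ contains exactly two transversal faces, and they have opposite signs in $\partial F$. Thus $\partial^th_A=0$. The last assertion holds because every $i$-face is transversal for some $A$. ∎

**Lemma 2.** *For $h\in\mathcal H$, the number $g(h)$ is the genus of a connected multigraph. In particular, it is a nonnegative integer.*

*Proof.* Take $h(f)$ copies of each $i$-face $f$ as vertices. For each $(i+1)$-face $F$ we have $\langle h,\partial F\rangle=0$. We can therefore choose a perfect matching between the copies of faces occurring positively in $\partial F$ and the copies of faces occurring negatively. Let the edge set be the disjoint union of these matchings.

The vector counting the copies of each face in one connected component is again a nonnegative integer cocycle, because each matching restricts to that component. These vectors sum to $h\in\mathcal H$, so there is only one component.

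Each copy of $f$ has valence $u(f)$. The genus is therefore
$$\tfrac12\sum_fh(f)u(f)-\sum_fh(f)+1=g(h).\qquad∎$$

Put $M=\max_{h\in\mathcal R}\|h\|_1$.

**Lemma 3.** *For a chain $\sigma$, the following are equivalent.*

1. *$\langle\sigma,h\rangle\ge g(h)$ for all $h\in\mathcal R$.*
2. *There is a real vector $x$ with $\sigma+Lx-K/2\ge M^{-1}\mathbf 1$.*
3. *There is a real vector $x$ such that every coordinate of $\sigma+Lx-K/2$ is positive.*
4. *$\deg\sigma\ge g$.*

*Proof.* For $h\in\mathcal H$ and any real $x$,
$$\langle\sigma+Lx-K/2,\,h\rangle=\langle\sigma,h\rangle-g(h)+1. \tag{2.1}$$
Under (1), the vector $\sigma-K/2-M^{-1}\mathbf 1$ therefore pairs nonnegatively with every $h\in\mathcal R$. So it lies in the dual cone of $C$. By Farkas' lemma and the symmetry of $L$, this dual cone is
$$(\ker L)^\perp+\mathbb R_{\ge0}^{\Delta_i}=L\mathbb R^{\Delta_i}+\mathbb R_{\ge0}^{\Delta_i}.$$
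This gives (2), which implies (3). Under (3), the quantity (2.1) is a positive integer for every $h\in\mathcal H$. This gives (4), which implies (1). ∎

We now use a quadratic energy. Such energies are a familiar tool in chip-firing; see [BS], [FK] and, near the half-canonical degree on graphs, [Ma]. The point here is to centre the energy at the real solution supplied by Lemma 3.

**Proof of Theorem A.** Choose $x$ as in Lemma 3(2), and set
$$\mathcal E(z)=\tfrac12\langle z-x,L(z-x)\rangle=\tfrac12\|\partial^t(z-x)\|^2\ge0 .$$
Since $L_{ff}/2=K(f)/2+1$, we have
$$
\begin{aligned}
\mathcal E(z+f)-\mathcal E(z)
&=(L(z-x))(f)+\tfrac12L_{ff}\\
&=\big[(\sigma+Lz)(f)+1\big]-(\sigma+Lx-K/2)(f).
\end{aligned}
$$
Suppose the current chain is $\sigma+Lz$ and its coefficient at $f$ is negative. That coefficient is an integer, so the square bracket is at most $0$. Borrowing at $f$ therefore decreases $\mathcal E$ by at least $1/M$. Hence every greedy play ends within $M\mathcal E(0)$ moves.

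The assertion about $g(h)$ is Lemma 2. The hypothesis can be tested by linear programming, using Lemma 3(3). ∎

The termination argument uses only that $L$ is a symmetric positive semidefinite integer matrix, with $K(f)=L_{ff}-2$. So it also recovers Lorenzini's bound.

It gives an algorithm as well. Round $x$ to a nearest integer vector $z_0$. Each coordinate of $\partial^t(z_0-x)$ has absolute value at most $(i+2)/2$. Greedy play from $\sigma+Lz_0$ thus wins within $M(i+2)^2|\Delta_{i+1}|/8$ moves. If $\mathcal R$ consists of $0$–$1$ vectors, then $M\le|\Delta_i|$, and we find a winning $z$ in polynomial time.

**Corollary 4.** *The degree of $\omega=\sum_f\lfloor u(f)/2\rfloor f$ is a winning degree. If every $i$-face lies in at most two $(i+1)$-faces, then every chain of degree at least $\mathbf 1$ is winnable.*

*Proof.* Every coordinate of $\omega-K/2$ is positive, so $\deg\omega\ge g$ by Lemma 3. In the second case $K\le0$, so $g\le\mathbf 1$. ∎

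The second statement covers codimension one on every pseudomanifold, orientable or not.

Define the *rank* $r(\sigma)$ to be $-1$ if $\sigma$ is unwinnable. Otherwise, let it be the largest $k$ such that $\sigma-\varepsilon$ is winnable for every effective $\varepsilon$ with coefficient sum $k$. For graphs this is the Baker–Norine rank, and the next result is $\deg\sigma-g\le r(\sigma)\le\deg\sigma$.

**Corollary 5 (Riemann inequality).** *We have*
$$\min_{h\in\mathcal R}\left\lfloor\frac{\langle\sigma,h\rangle-g(h)}{\|h\|_\infty}\right\rfloor\le r(\sigma)\le\min_{h\in\mathcal R}\left\lfloor\frac{\langle\sigma,h\rangle}{\|h\|_\infty}\right\rfloor .$$
*The lower bound holds for every chain, and the upper bound for every winnable chain.*

*Proof.* An effective $\varepsilon$ with coefficient sum $k$ satisfies $\langle\varepsilon,h\rangle\le k\|h\|_\infty$. So Theorem A gives the lower bound.

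For the upper bound, remove more than $\langle\sigma,h\rangle/\|h\|_\infty$ dollars from a face where $h$ is largest. The result pairs negatively with $h$, so it is unwinnable. ∎

## 3. Pseudomanifolds and the simplex

### 3.1. Potentials

Let $\Delta$ be a closed orientable pseudomanifold of dimension $i+1$. Thus $\Delta$ is pure, each $i$-face lies in exactly two facets, the dual graph is connected, and the facets can be signed as $\gamma_1,\dots,\gamma_m$ so that $\partial\sum_x\gamma_x=0$.

Each $i$-face $f$ satisfies $\partial^tf=\gamma_y-\gamma_x$ for unique $x,y$. Regard $f$ as an arc $x\to y$ of a digraph $\Gamma$ on $[m]$. Then $C$ is the cone of nonnegative circulations, and $\mathcal H=\mathcal R$ consists of the simple directed cycles (see [KP, Theorem 22]). By Lemma 1, every arc lies on such a cycle, so $\Gamma$ is strongly connected. Also $K=0$, so $g=\mathbf 1$.

Identify $p\in\mathbb R^m$ with $\sum_xp_x\gamma_x$. Then $(\partial p)(x\to y)=p_y-p_x$. We use the standard fact about shortest paths:

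**(P)** A real weighting $\rho$ of the arcs has nonnegative sum on every directed cycle if and only if $\rho+\partial p\ge0$ for some real $p$. If $\rho$ is integral, then $p$ can be chosen integral.

Indeed, one takes $-p_x$ to be the least weight of a walk ending at $x$.

For a chain $\sigma$, define
$$\operatorname{Res}(\sigma)=\Big\{\sum_xp_x \bmod m:\ p\in\mathbb Z^m,\ \sigma+\partial p\ge0\Big\}.$$

**Lemma 6.** *The chain $\sigma$ is winnable if and only if $0\in\operatorname{Res}(\sigma)$. Its degree is winning if and only if $\operatorname{Res}(\sigma)=\mathbb Z/m$.*

*Proof.* Since $\Gamma$ is connected, $\partial^t\mathbb Z^{\Delta_i}$ consists of the integer vectors with sum zero. Since $\partial\mathbf 1=0$, it follows, as in the appendix of [KP], that
$$L\mathbb Z^{\Delta_i}=\Big\{\partial p:\ p\in\mathbb Z^m,\ \sum_xp_x\equiv0\pmod m\Big\}.$$
This proves the first assertion.

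For integral $p$ we have $\operatorname{Res}(\sigma+\partial p)=\operatorname{Res}(\sigma)-\sum_xp_x$. So $\operatorname{Res}(\sigma)=\mathbb Z/m$ if and only if all the chains $\sigma+\partial p$ are winnable. These chains have degree $\deg\sigma$. By (P), every chain of degree at least $\deg\sigma$ is one of them plus an effective chain. The second assertion follows. ∎

### 3.2. Proof of Theorem C

Put $m=d+1$. The game for $(d-2)$-chains depends only on the boundary of the $d$-simplex. Take $\gamma_a$ to be $(-1)^a$ times the facet $[m]\setminus\{a\}$. For $a<b$, the face $[m]\setminus\{a,b\}$ has coefficient $(-1)^{a+b}$ in $\partial\gamma_a$ and the opposite coefficient in $\partial\gamma_b$. Hence $\Gamma=T_m$.

For every $m\ge3$, this tournament has a directed Hamiltonian cycle. Visit the nodes in the order $1,2,\dots,m$ if $m$ is odd, and in the order $1,m,2,3,\dots,m-1$ if $m$ is even.

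For an ordering $\pi=(x_1,\dots,x_m)$ of the nodes, let $\beta_\pi$ be the sum of the backward arcs, that is, the arcs $x_a\to x_b$ with $a>b$. Every directed cycle contains a backward arc, so $\deg\beta_\pi\ge\mathbf 1$. By Theorem A, this degree is winning.

Moving $x_1$ to the end changes $\beta_\pi$ by $-\partial\gamma_{x_1}$. So $\deg\beta_\pi$ depends only on the cyclic order. Its coordinates are the winding numbers of cycles used by Bessy and Thomassé [BT]. If $\pi$ traces a directed Hamiltonian cycle $Z$, write $\delta_Z=\deg\beta_\pi$. We show that $Z\mapsto\delta_Z$ is the required bijection.

*The map is injective.* A Hamiltonian cycle with exactly one backward arc visits the nodes in the order $\pi$. So $Z$ is the only Hamiltonian cycle at which $\delta_Z$ takes the value $1$.

*Each $\delta_Z$ is minimal.* Suppose $\deg\sigma\le\delta_Z$ and $\deg\sigma\ne\delta_Z$. By (P), the difference is the degree of a nonzero effective chain. Let $e$ be an arc in the support of that chain, so that $\deg(\beta_\pi-e)\ge\deg\sigma$. Rotate $\pi$ to start at the tail of $e$. Then $\beta_\pi(e)=0$.

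Suppose $\beta_\pi-e+\partial p\ge0$ with $p$ integral. The arcs of $Z$ give
$$p_{x_1}\le p_{x_2}\le\dots\le p_{x_m}\le p_{x_1}+1 .$$
If $\sum_x p_x\equiv0\pmod m$, these inequalities force $p$ to be constant. The coefficient at $e$ is then $-1$, a contradiction. By Lemma 6, $\beta_\pi-e$ is unwinnable. Therefore $\deg\sigma$ is not winning.

*If $\deg\sigma\ge\mathbf 1$, then $\deg\sigma\ge\delta_Z$ for some $Z$.* Simple cycles have length at most $m$, so (P) applies to $\sigma-m^{-1}\mathbf 1$. We obtain a real $p$ such that $\sigma+\partial p$ is strictly positive on every arc. Perturb $p$ so that its fractional parts $\{p_x\}$ are distinct, and let $\pi$ order the nodes by increasing fractional part. Then
$$(\sigma+\partial\lfloor p\rfloor)(x\to y)>\{p_x\}-\{p_y\}.$$
The right side always exceeds $-1$, and it is positive on backward arcs. Thus $\sigma+\partial\lfloor p\rfloor\ge\beta_\pi$, so $\deg\sigma\ge\deg\beta_\pi$.

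Among all orderings with $\deg\beta_\pi\le\deg\sigma$, choose one with minimal degree. If it does not trace a directed Hamiltonian cycle, rotate it so that $x_2\to x_1$ is an arc. Swapping $x_1$ and $x_2$ removes this arc from $\beta_\pi$ and changes nothing else. The arc lies on a directed cycle, so the degree decreases, a contradiction.

Every positive minimal winning degree therefore equals some $\delta_Z$. ∎

For $d=3$ there is one Hamiltonian cycle, and it gives the degree $(1,1,1)$ found in [KP].

## 4. Sharpness: proof of Theorem B

**Lemma 7.** *Let $h\in\mathcal R$ have support $S$, and let $\delta\in\mathbb Z^{\mathcal H}$. Every $D\in\mathbb Z^S$ with $\langle D,h\rangle\ge\delta_h$ is the restriction to $S$ of a chain of degree at least $\delta$.*

*Proof.* If $h'\in\mathcal H$ is supported in $S$, then $h-\epsilon h'\in C$ for small $\epsilon>0$. Extremality makes $h'$ proportional to $h$, so $h'=h$. Every other element of $\mathcal H$ is thus positive somewhere outside $S$. Extend $D$ by a sufficiently large constant outside $S$. ∎

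### Part (1)

Sufficiency is Theorem A. For necessity, let $h\in\mathcal R$ be the indicator of $S=\{f_1,\dots,f_\ell\}$, and suppose $\delta_h\le g(h)-1$. We generalize the acyclic-orientation construction for graphs [BLS, BN] by putting
$$D(f_k)=-1-\sum_{j<k}L_{f_kf_j}.$$
Since $0=\langle h,Lh\rangle=\sum_ku(f_k)+2\sum_{j<k}L_{f_kf_j}$, we get
$$\langle D,h\rangle=-\ell+\tfrac12\sum_ku(f_k)=g(h)-1.$$
By Lemma 7, $D$ extends to a chain $\sigma$ of degree at least $\delta$.

Borrow at $f_1,\dots,f_\ell$ in order. Each face has coefficient exactly $-1$ when its turn comes, and the final chain is $\sigma+Lh=\sigma$. Repeating this gives an infinite greedy play.

It remains to check the three listed cases. For $i=0$, the rays are generated by the indicators of the connected components. Closed orientable pseudomanifolds were treated in §3.1.

Suppose $i=1$ and $H^1(\Delta;\mathbb Q)=0$. Every $h\in C$ then has the form $h(ab)=\phi(b)-\phi(a)$, where $\phi(a)\le\phi(b)$ for each edge $a<b$. So $h$ is a nonnegative combination of the coboundaries of the indicators of the sets $\{\phi>t\}$. These coboundaries are $0$–$1$ vectors in $C$. Thus $C$ is generated by $0$–$1$ vectors, as required. ∎

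### Part (2)

In the boundary of the $(i+2)$-simplex, choose a directed Hamiltonian cycle $Z$ of $T_{i+3}$. View $Z$ as a set of $i$-faces, and choose $f_0\in Z$. Form $\Delta$ by gluing $k$ copies of this boundary along $f_0$. Order the vertices by their original labels, breaking ties arbitrarily. This preserves the orientation of every face.

Let $S$ be the union of the copies of $Z$, and let $h$ be its indicator. Every $(i+1)$-face contains exactly two faces of $S$, with opposite signs. So the rows of $\partial$ indexed by $S$ form the signed incidence matrix of a graph $G$ with vertex set $S$. This graph consists of $k$ cycles sharing one vertex.

Since $G$ is connected, the cocycles supported in $S$ are exactly the multiples of $h$. Hence $h\in\mathcal R$. Moreover $g(h)=k$, and the submatrix $L_{S,S}$ is the Laplacian of $G$.

An $i$-face $f\ne f_0$ lies in only one copy, and $\partial^tf$ is a difference of two signed facets of that copy. The arcs of $Z\setminus\{f_0\}$ form a spanning path in the tournament of that copy. So $\partial^tf$ is an integer combination of the vectors $\partial^tf'$ with $f'$ on this path. It follows that $L\mathbb Z^{\Delta_i}=L\mathbb Z^S$.

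Thus every winnable chain restricts to a winnable divisor on $G$. By [BN, Theorem 1.9], $G$ has an unwinnable divisor of degree $k-1$. If $\delta_h\le k-1$, Lemma 7 extends it to an unwinnable chain of degree at least $\delta$. ∎

### Part (3)

Let $S$ be the set of transversal faces, so $|S|=N$. By Lemma 1, $h\in C$. A cocycle supported in $S$ takes equal values on two transversal faces that differ in one vertex, so it is a multiple of $h$. Hence $h\in\mathcal R$. The formula for $g(h)$ follows from $u(f)=n-i-1$.

On the full simplex we have the standard identity
$$L+\partial_i^t\partial_i=nI .$$
Indeed, the diagonal entries are $(n-i-1)+(i+1)$, and the off-diagonal entries cancel because $\partial_i\partial_{i+1}=0$.

Let $\Psi\subseteq(\mathbb Z/n)^S$ be the set of all $(Lz)|_S\bmod n$, with $z$ integral. By the identity, such an element is determined by the values modulo $n$ of $\partial_iz$ on the $(i-1)$-faces contained in transversal faces. There are $\sum_jN/a_j=Ns$ such faces. So $|\Psi|\le n^{Ns}$.

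Choose $\rho\in(\mathbb Z/n)^S$ uniformly at random. For $\psi\in\Psi$, let $X_\psi$ be the sum of the least nonnegative residues of the coordinates of $\rho+\psi$. This is a sum of $N$ independent uniform variables on $\{0,\dots,n-1\}$. Put $\lambda=nN\sqrt{(s\ln n)/2}$. Hoeffding's inequality [Ho] gives
$$\Pr\big[X_\psi\le N(n-1)/2-\lambda\big]\le\exp\!\Big(-\frac{2\lambda^2}{N(n-1)^2}\Big)<n^{-Ns}.$$
We can therefore fix $\rho$ such that $X_\psi>N(n-1)/2-\lambda$ for all $\psi\in\Psi$.

Let $\delta$ be winning. Lift $\rho$ to $D\in\mathbb Z^S$ with $\delta_h\le\langle D,h\rangle\le\delta_h+n-1$. By Lemma 7, extend $D$ to a chain $\sigma$ of degree at least $\delta$. Some $\sigma+Lz$ is effective, and its restriction to $S$ is congruent to $\rho+\psi$ for some $\psi\in\Psi$. Therefore
$$\delta_h+n-1\ge\langle\sigma+Lz,h\rangle\ge X_\psi>N(n-1)/2-\lambda .$$
Equivalently,
$$\delta_h>g(h)-\lambda+N(i+2)/2-n.$$
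Finally, $N\ge1+\sum_j(a_j-1)=n-i\ge2$. So $N(i+2)/2\ge N+i\ge n$, and $\delta_h>g(h)-\lambda$. ∎

**Example.** For $1$-chains on the full simplex, the integer points of $C$ are the coboundaries of nondecreasing integer functions on $[n]$. So $\mathcal H$ consists of the $n-1$ cuts $h_k$ between $[k]$ and its complement, and
$$g(h_k)=1+\tfrac12k(n-k)(n-4).$$
The edge $\{k,k+1\}$ has the $k$-th unit vector as its degree, so $g$ is itself a winning degree. Every winning degree is at least $(1-o(1))g$ in all but $o(n)$ coordinates.

## 5. Hardness: proof of Theorem D

Both settings are covered by §3.1, so $g=\mathbf 1$. Suppose $\sigma+\partial p\ge0$, and normalize $p_1=0$. Strong connectivity of $\Gamma$ gives $|p_x|\le\|\sigma\|_1$ for all $x$. By Lemma 6, one such $p$ certifies winnability, and $m$ of them certify that the degree is winning. So both problems are in NP.

We reduce from CLIQUE. Let $G=(V,E)$ and $k$ be an instance. We may assume that $1\le k\le|V|$ and $\binom k2\le|E|$. The first step adapts the standard reduction to the partially ordered knapsack problem [JN].

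### 5.1. A weighted poset

Put
$$b=|E|+1,\qquad W=b|V|+|E|,\qquad t=bk+\tbinom k2 .$$
In setting (a), let $q$ be the least integer greater than $W$ with $q\equiv1\pmod{i+1}$. In setting (b), let $q=W+2$. In both cases $q\ge3$.

Define a poset $P$ on $V\sqcup E\sqcup\{y_1,\dots,y_{q-1}\}$. Each vertex lies below its incident edges, all of $V\sqcup E$ lies below $y_1$, and $y_1<\dots<y_{q-1}$.

Give each vertex weight $w(v)=b$ and each edge weight $w(e)=1$. Choose $w(y_j)\in\{0,\dots,q-1\}$ so that the sums
$$W+w(y_1)+\dots+w(y_j),\qquad 1\le j\le q-1,$$
run through all residues modulo $q$ other than $t$. Let $\Omega\subseteq\mathbb Z/q$ be the set of total weights of down-sets of $P$.

The down-sets containing $y_1$ give exactly the residues other than $t$. Any other down-set consists of a set $U\subseteq V$ and a set $E'$ of edges with both ends in $U$. Its weight $b|U|+|E'|$ lies in $[0,q)$, and it equals $t$ exactly when $|U|=k$ and $|E'|=\binom k2$. Hence
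$$\Omega=\begin{cases}\mathbb Z/q&\text{if $G$ has a $k$-clique},\\ (\mathbb Z/q)\setminus\{t\}&\text{otherwise.}\end{cases} \tag{5.1}$$

### 5.2. Difference constraints

Let $X=P\sqcup\{o,*\}$. We will choose polynomially bounded positive integers $m_x$, for $x\in X$, such that
$$m_*=q,\qquad m_x\equiv w(x)\pmod q\ \ (x\in P),\qquad m_o\equiv-\sum_{x\in P}w(x)\pmod q. \tag{5.2}$$
Then $q$ divides $m=\sum_xm_x$.

Define a digraph $Q$ on $X$, with a capacity $c_a$ on each arc $a$. Its arcs are:

- $o\to x$, of capacity $1$, for each $x\in P$;
- $x'\to x$, of capacity $1$, whenever $x<x'$ in $P$;
- $o\to *$, of capacity $m$.

The underlying graph of $Q$ is connected and simple. Call $\xi\in\mathbb Z^X$ *admissible* if $0\le\xi_y-\xi_x\le c_a$ for every arc $a=(x\to y)$.

Adding a constant to $\xi$ changes neither admissibility nor $\sum_x m_x\xi_x\bmod m$. When $\xi_o=0$, admissibility says exactly that $\xi|_P$ is the indicator of a down-set and $0\le\xi_*\le m$. By (5.2), the residues $\sum_x m_x\xi_x\bmod m$ of admissible vectors therefore form the full preimage of $\Omega$ in $\mathbb Z/m$.

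In each setting we will construct, in polynomial time, a closed orientable pseudomanifold whose facets are partitioned into blocks $B_x$ of sizes $m_x$. We will also construct an effective chain $\tau$, with polynomially bounded coefficients, having the following property.

**(R)** For integral $p$, we have $\tau+\partial p\ge0$ if and only if $p$ has a constant value $\xi_x$ on each block $B_x$ and $\xi$ is admissible.

This suffices. Put $\sigma=\tau+t\,\partial\gamma_1$. Then
$$\deg\sigma=\deg\tau\ge0=g-\mathbf 1,\qquad \operatorname{Res}(\sigma)=\operatorname{Res}(\tau)-t .$$
By (R), $\operatorname{Res}(\tau)$ is the preimage of $\Omega$. By (5.1), if $G$ has a $k$-clique then $\operatorname{Res}(\sigma)=\mathbb Z/m$, and otherwise $0\notin\operatorname{Res}(\sigma)$. By Lemma 6, both problems have the same answer as the CLIQUE instance.

### 5.3. Realization on the simplex

Choose $m_x\in[3,q+2]$ satisfying (5.2), and take $d=m-1$. Split the nodes of $T_m$ into intervals $B_x$ of sizes $m_x$. Each block induces a copy of $T_{m_x}$, which is strongly connected. By the parity rule, there are arcs in both directions between any two blocks.

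Set $\tau=0$ on arcs inside a block. On every arc from $B_x$ to a different block $B_y$, set
$$\tau=\begin{cases}0&\text{if $x\to y$ is an arc of $Q$},\\ c_a&\text{if $a=(y\to x)$ is an arc of $Q$},\\ m&\text{otherwise.}\end{cases}$$
The inequalities inside the blocks say exactly that $p$ is constant on each block. The first two cases give the admissibility constraints. The third case is redundant, since any two coordinates of an admissible vector differ by at most $m$. This proves (R) in setting (b).

### 5.4. Realization on a manifold

Fix $i\ge1$. We take one sphere for each node of $Q$ and join the spheres along the arcs of $Q$.

**The pieces.** Let $r_x$ be the number of arcs of $Q$ incident to $x$. We construct an oriented triangulated $(i+1)$-sphere $\Sigma_x$ with $r_x$ pairwise vertex-disjoint *marked* facets, one for each incident arc. Its unmarked facets will form $B_x$.

*Stacking* a facet means subdividing it with one new interior vertex. This increases the number of facets by $i+1$.

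For $x\ne*$, start with the boundary of an $(i+2)$-simplex and stack until there are at least $r_x$ facets. Choose $r_x$ of them. Inside each chosen facet, stack $i+2$ times, each time passing to a new facet that omits one more of the original vertices. This produces a facet all of whose vertices are new, which we mark.

Since $\gcd(i+1,q)=1$, fewer than $q$ further stackings of unmarked facets give $m_x=|B_x|$ the residue required by (5.2).

For $x=*$ we have $r_*=1$. Mark one facet of the boundary of an $(i+2)$-simplex, leaving $i+2$ unmarked facets. Then stack unmarked facets $(q-i-2)/(i+1)$ times, so that $m_*=q$. All the pieces have polynomial size.

**The gluing.** Assign pairwise disjoint intervals $J_a$ of $i+2$ consecutive integers to the arcs $a$ of $Q$. For $a=(x\to y)$, label the vertices of the corresponding marked facets of both $\Sigma_x$ and $\Sigma_y$ by $J_a$. Do this so that the increasing order agrees with the orientation of $\Sigma_x$ and disagrees with that of $\Sigma_y$. Give all other vertices distinct unused labels.

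Delete the marked facets, keeping their proper faces, and let $\Delta$ be the union of the resulting complexes. The underlying graph of $Q$ is simple, so two pieces are either disjoint or meet exactly in the boundary of one simplex $J_a$. Thus $\Delta$ is obtained by gluing punctured spheres along disjoint boundary spheres by orientation-reversing maps. It is a triangulated closed connected orientable manifold.

Let $[B_x]$ be the sum of the facets in $B_x$, oriented as in $\Sigma_x$. Write $\partial J_a$ for the boundary chain of the increasingly oriented simplex $J_a$. The fundamental chain of each $\Sigma_x$ is a cycle, so
$$\partial\sum_x\xi_x[B_x]=\sum_{a=(x\to y)}(\xi_y-\xi_x)\,\partial J_a . \tag{5.3}$$

Each $B_x$ is connected in the dual graph. Indeed, suppose a simple dual path in $\Sigma_x$ passes through a marked facet. The faces through which it enters and leaves share a codimension-two face, which is nonempty because $i\ge1$. The facets around that face form a cycle containing no other marked facet. The path can be rerouted the other way around this cycle.

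**The chain.** Write $\partial J_a=(\partial J_a)^+-(\partial J_a)^-$ as the difference of its positive and negative parts, and put
$$\tau=\sum_ac_a(\partial J_a)^- .$$
Suppose $\tau'=\tau+\partial p\ge0$. We claim that $\tau'$ vanishes on every $i$-face $f=\{v_0<\dots<v_i\}$ that is not contained in any $J_a$.

Since $i\ge1$, some consecutive vertices $v_{j-1},v_j$ of $f$ do not lie in a common $J_a$. So there is an integer $c$ with $v_{j-1}\le c<v_j$ such that no $J_a$ contains both $c$ and $c+1$. Choose an interval partition $A_0<\dots<A_i$ of the labels with $v_l\in A_l$ for all $l$ and $\max A_{j-1}=c$.

Every transversal face has a vertex at most $c$ and a vertex greater than $c$. Hence no transversal face is contained in a $J_a$, and $\langle\tau,h_A\rangle=0$. Since $h_A(f)=1$, Lemma 1 gives
$$0\le\tau'(f)\le\langle\tau',h_A\rangle=\langle\tau,h_A\rangle=0 .$$
This proves the claim.

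An $i$-face shared by two facets of the same block is not contained in any $J_a$. Both $\tau$ and $\tau'$ vanish there, so $p$ agrees on the two facets. By connectivity, $p$ has a constant value $\xi_x$ on each $B_x$.

Finally, for any $p$ that is constant on blocks, (5.3) gives
$$\tau+\partial p=\sum_{a=(x\to y)}\Big[(\xi_y-\xi_x)(\partial J_a)^++(c_a-\xi_y+\xi_x)(\partial J_a)^-\Big].$$
The chains $(\partial J_a)^\pm$ are nonzero and effective, and their supports are pairwise disjoint. So this sum is effective exactly when $\xi$ is admissible. This proves (R) in setting (a) and completes the proof of Theorem D. ∎
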